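\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\perm}{{\boldsymbol\pi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof that permutons determine\\ SLE-decorated Liouville quantum gravity spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

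\begin{abstract}
Borga and Gwynne proved that the support of the permuton built from a Liouville quantum gravity sphere and two space-filling SLEs determines the sphere and both curves, up to a similarity of the plane. Their theorem applies when the curves are independent, as for the meandric permuton, and when they are counterflow lines of one Gaussian free field, as for the skew Brownian permutons.

We give a short proof of the full theorem. It uses no classification of the multiple points of SLE and no invariance principle for random walks. A connectedness argument recovers the curves up to a homeomorphism, and a length--area argument then shows that a homeomorphism between two arbitrarily coupled space-filling SLEs must be a similarity.
\end{abstract}

\tableofcontents

\section{Introduction}

Limits of large random permutations are described by \emph{permutons}, that is, probability measures on $[0,1]^2$ whose two marginals are uniform. An important family of them is built from a Liouville quantum gravity (LQG) sphere and two space-filling Schramm--Loewner evolutions (SLEs) \cite{Bor,BGS}. Borga and Gwynne \cite{BG} showed that this construction can be inverted. We begin by setting it up.

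Let $\gamma\in(0,2)$, let $(\C,h,\infty)$ be a singly marked unit area $\gamma$-LQG sphere, and let $\mu_h$ be its area measure. Take a pair $(\eta_1,\eta_2)$ of whole-plane space-filling SLEs from $\infty$ to $\infty$, independent of $h$ as a pair of unparametrized curves. Parametrize them so that $\mu_h(\eta_i([0,t]))=t$ for $t\in[0,1]$. Choose a measurable $\psi:[0,1]\to[0,1]$ with $\eta_1=\eta_2\circ\psi$, and put
\begin{equation}\label{eq:perm}
\perm(A):=\Leb\{t\in[0,1]:(t,\psi(t))\in A\},\qquad A\subset[0,1]^2\text{ Borel}.
\end{equation}
Two couplings of the curves have received particular attention.
\begin{itemize}
\item Two independent SLE$_8$ curves give, for a particular $\gamma$, the \emph{meandric permuton}, conjectured in \cite{BGS} to be the limit of uniform meanders.
\item Two SLE$_{16/\gamma^2}$ counterflow lines of one Gaussian free field (GFF) give the \emph{skew Brownian permutons} \cite{Bor}, which arise as limits of pattern-avoiding permutations.
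\end{itemize}

\subsection{Main result: the support determines the surface and both curves}

A \textbf{similarity} is a map $f(z)=az+b$ or $f(z)=a\bar z+b$ with $a\neq0$. It acts on fields by
\[
f\cdot h:=h\circ f^{-1}-Q\log|a|,\qquad Q=\frac2\gamma+\frac\gamma2 .
\]
The curve-decorated quantum sphere $(\C,h,\infty,\eta_1,\eta_2)$ \textbf{up to complex conjugation} is the class of all triples $(f\cdot h,f\circ\eta_1,f\circ\eta_2)$ with $f$ a similarity. We give a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{BG}}]\label{thm:main}
Let $\gamma\in(0,2)$, and let $h,\eta_1,\eta_2,\perm$ be as above. Suppose that one of the following holds.
\begin{enumerate}
\item\label{case:ind} As unparametrized curves, $\eta_1$ and $\eta_2$ are independent, with parameters $\kappa_1,\kappa_2>4$.
\item\label{case:ig} For some $\kappa>4$ and $\theta\in(-\pi/2,\pi/2)$, they are the space-filling SLE$_\kappa$ counterflow lines of angles $0$ and $\theta-\pi/2$ of a single whole-plane GFF.
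\end{enumerate}
Then the closed support of $\perm$ a.s.\ determines $(\C,h,\infty,\eta_1,\eta_2)$ up to complex conjugation. More precisely, there is a Borel map $F$ such that, almost surely,
\[
F(\supp\perm)=(f\cdot h,\ f\circ\eta_1,\ f\circ\eta_2)\quad\text{for some similarity }f.
\]
\end{thm}

\subsection{Proof strategy and intermediate results: a homeomorphism and its rigidity}

We compare two samples whose permutons have the same support. The main step concerns a single SLE and does not involve LQG. It is proved in Sections~\ref{sec:qc} and~\ref{sec:sim}.

\begin{thm}\label{thm:rigid}
Let $\eta$ and $\wt\eta$ be whole-plane space-filling SLEs from $\infty$ to $\infty$, with parameters $\kappa,\wt\kappa>4$, coupled in any way. Almost surely, every homeomorphism $f$ of $\C$ such that $f\circ\eta=\wt\eta$, up to an increasing time change, is a similarity.
\end{thm}

To prove this, we cut time whenever $\eta$ has traced a set of diameter $r$ or $\wt\eta$ has traced a set of diameter $s$. Each cut is caused by one of the two curves, so the number of cuts is controlled by the two marginal laws, whatever the coupling. Every resulting piece is small both before and after applying $f$. Counting pieces along lines then shows that $f$ is quasiconformal. At a typical point, the derivative of $f$ is a linear map which sends the law of the past of $\eta$ to that of $\wt\eta$, and such a map has to be a similarity.

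The homeomorphism is supplied by the next theorem, proved in Section~\ref{sec:top}.

\begin{thm}\label{thm:top}
Let $(h,\eta_1,\eta_2)$ and $(\wt h,\wt\eta_1,\wt\eta_2)$ each be as in Theorem~\ref{thm:main}, coupled in any way. Almost surely, if their permutons have the same support, then there is a homeomorphism $f$ of $\C$ with $f\circ\eta_1=\wt\eta_1$ and $f\circ\eta_2=\wt\eta_2$.
\end{thm}

Here $f$ is unambiguously defined except at points which are multiple for both $\eta_1$ and $\eta_2$. These points do not disconnect any disk, and this forces the finitely many candidate values of $f$ at such a point to agree.

The division into a topological step and a conformal step is due to Borga and Gwynne \cite[Theorems 1.7 and 1.8]{BG}, whose proof is the only earlier one we know. For the topological step they work out which pairs of visits to a multiple point lie in $\supp\perm$. This takes separate arguments for the two couplings, for $\kappa\geq8$ and $\kappa<8$, and for the different types of multiple points. For the conformal step they recover a graph of SLE cells and its boundary arcs, and prove that its Tutte embedding converges. That relies on the invariance principle of \cite{GMS1,GMS2}, carried over to $\gamma^2\neq16/\kappa$. In the present proof the two couplings differ only in Lemma~\ref{lem:arcs}, and the only quantitative input is that a crossing count has finite mean. No result of \cite{BG} is used. Both proofs finish by recovering $h$ from $\mu_h$ through \cite{BSS}.

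Several ideas behind Theorem~\ref{thm:rigid} have precedents. Measurability is proved by comparing two samples in \cite[Section 9]{DMS}. Holden and Sun \cite{HS} do so for two space-filling SLEs with the same Euclidean boundary length process. McEnteggart, Miller and Qian \cite{MMQ} use crossing counts to prove rigidity of a homeomorphism between non-space-filling SLEs which is conformal off the curve. The closest work in outline is that of Miller and Tian \cite{MT}. They compare two conformal structures on the Brownian sphere by proving first quasiconformality and then conformality, in the manner of Mostow rigidity. A related scheme appears in the homogenization results of \cite{IM}. The length--area method is classical, and versions based on diameters of sets appear for instance in \cite{Sch}. The new ingredient is the simultaneous cutting of the two curves, which gives quasiconformality with no a priori information about $f$.

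\begin{remark}
The longer argument of \cite{BG} gives two things beyond Theorem~\ref{thm:main} which ours does not: an explicit algorithm for $F$, and a description of the support at multiple points. On the other hand, Theorem~\ref{thm:rigid} allows any coupling and does not need the LQG parametrization.
\end{remark}

\section{Background on SLEs, LQG and quasiconformal maps}

This section states the results we quote. We write $|A|$ for the Lebesgue measure of $A\subset\C$, $B_r(z)$ for an open disk, and $\wh\C=\C\cup\{\infty\}$. Homeomorphisms of $\C$ are extended by fixing $\infty$. A \textbf{segment} of a curve is the image of a non-trivial compact time interval.

\subsection{Flow lines of a whole-plane GFF}

Fix $\kappa>4$, and put $\chi=\sqrt\kappa/2-2/\sqrt\kappa>0$ and $\lambda=\pi\sqrt\kappa/4$. Let $\wh h$ be a whole-plane GFF modulo $2\pi\chi$. It can be obtained by adding an independent uniform element of $[0,2\pi\chi]$ to a normalized whole-plane GFF. For fixed $u\in\C$ and $\alpha\in\R$, let $\beta_u^\alpha$ be its flow line of angle $\alpha$ from $u$. The first two facts below are from \cite[Theorems 1.1 and 1.2, Section 2]{IG4}.

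\begin{itemize}
\item[(F1)] The curve $\beta^\alpha_u$ is determined by $\wh h$, and it is a whole-plane SLE$_{16/\kappa}(2-16/\kappa)$ from $u$ to $\infty$. It a.s.\ misses any fixed point other than $u$. It is locally injective after its starting time, and each of its segments contains a point which it visits only once.

\item[(F2)] Stop $\beta=\beta_u^\alpha$ when it leaves a fixed disk $D\ni u$, and condition on $\wh h$ outside $D$. Then $\beta$ is a local set of the GFF in $D$, and the associated harmonic function $\mathfrak h_\beta$ on $D\setminus\beta$ has \emph{flow line boundary values}. Explicitly, let $x\in D\setminus\{u\}$ be visited exactly once by $\beta$. Let $V\subset D\setminus\beta$ be a Jordan domain whose boundary agrees with $\beta$ near $x$, and let $\varphi$ map $V$ conformally onto the upper half-plane with $\varphi(x)=0$. Then, modulo $2\pi\chi$,
\begin{equation}\label{eq:bv}
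\lim_{V\ni w\to x}\bigl(\mathfrak h_\beta(w)+\chi\arg\varphi'(w)\bigr)=
\begin{cases}-\lambda-\alpha\chi&\text{if $V$ is on the left of $\beta$},\\ \phantom{-}\lambda-\alpha\chi&\text{if $V$ is on the right of $\beta$}.\end{cases}
\end{equation}
(By Schwarz reflection, the limit does not depend on the choice of $(V,\varphi)$ on a given side.)

\item[(F3)] Let $A_1,A_2$ be connected local sets of a GFF in a disk, both determined by the field. Almost surely, for $j=1,2$, the function $\mathfrak h_{A_1\cup A_2}-\mathfrak h_{A_j}$ tends to $0$ at every point which lies in a non-singleton component of $A_1\cap A_2$ and has a neighborhood where $A_1$ and $A_2$ coincide. This is contained in \cite[Proposition 3.8]{IG1}, which extends \cite[Lemma 3.11]{SS}.
\end{itemize}

\subsection{Whole-plane space-filling SLEs}

The \textbf{space-filling SLE$_\kappa$ counterflow line of angle $\alpha$} is the curve $\eta$ whose past, when it hits a rational point $u$, is bounded by $\beta_u^{\alpha+\pi/2}$ and $\beta_u^{\alpha-\pi/2}$; see \cite[Section 1.2.3]{IG4} and \cite[Section 1.4.1]{DMS}. Its law does not depend on $\alpha$ and defines whole-plane space-filling SLE$_\kappa$. Every segment has non-empty interior. We regard $\eta$ as a continuous surjection $[0,1]\to\wh\C$ with $\eta^{-1}(\infty)=\{0,1\}$, up to increasing homeomorphisms of $[0,1]$. Parametrizing by $\mu_h$-mass picks one representative. Let $M(\eta)$ be the set of points of $\C$ hit more than once.

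\begin{itemize}
\item[(S1)] The curve is a measurable function of $\wh h$, and this function commutes with translations and dilations. The law of $\eta$ is invariant under $z\mapsto az+b$ for all complex $a\neq0$ and $b$.

\item[(S2)] Each fixed point is a.s.\ hit exactly once, so $|M(\eta)|=0$ a.s. Almost surely, every point is hit finitely many times \cite[Theorem 6.3]{GHM}, and every point of $M(\eta)$ lies in $\beta_u^{\alpha\pm\pi/2}\setminus\{u\}$ for some rational $u$ and some sign \cite[Lemma 8.11]{DMS}.

\item[(S3)] For every $p>0$, with probability $1-O(\ep^p)$ as $\ep\to0$, each segment of $\eta$ in $B_3(0)$ of diameter at least $\ep^{1/2}$ contains a disk of radius $\ep$ \cite[Proposition 3.4 and Remark 3.9]{GHM}.
\end{itemize}

\subsection{The unit area quantum sphere}

The measure $\mu_h$ is a non-atomic probability measure of full support. Almost surely, $\mu_{f\cdot h}=f_*\mu_h$ for all similarities $f$ \cite{SW}.

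Let $h_*$ be the field of the triply marked unit area sphere, with its marked points at $0,1,\infty$ \cite[Definition 2.2]{AHS}. To construct it, one adds to a whole-plane GFF a deterministic function which is continuous off $\{0,1\}$ and symmetric under conjugation. One then weights the law by a power of the total mass, and adds the constant which makes this mass one. In particular, $h_*(\bar{\,\cdot\,})$ has the same law as $h_*$.

\begin{itemize}
\item[(L1)] Given $h$, sample $Z_0,Z_1$ independently from $\mu_h$, and put $g(z)=(z-Z_0)/(Z_1-Z_0)$. Then $g\cdot h$ has the law of $h_*$; see \cite[Appendix A]{DMS} and \cite[Theorem 1.1]{AHS}.
\item[(L2)] There is a Borel map $\Psi$ with $\Psi(\mu_{h_*})=h_*$ a.s.\ \cite[Theorem 1.1 and Remark 1.2]{BSS}.
\end{itemize}

\subsection{Quasiconformal maps}

Write $|Df|^2=|\partial_xf|^2+|\partial_yf|^2$. We call a homeomorphism $f$ of $\C$, of either orientation, \textbf{quasiconformal} if $f\in W^{1,2}_{\rm loc}$ and $|Df|^2\le K|\det Df|$ a.e.\ for some constant $K$. We use three textbook facts; see \cite{AIM}.

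\begin{itemize}
\item[(Q1)] A homeomorphism in $W^{1,2}_{\rm loc}$ is differentiable a.e.\ (the Gehring--Lehto theorem).
\item[(Q2)] If $f$ is quasiconformal, then $f$ and $f^{-1}$ preserve null sets, and $\det Df$ is either a.e.\ positive or a.e.\ negative.
\item[(Q3)] A continuous function in $W^{1,2}_{\rm loc}$ whose derivative is a.e.\ complex linear is holomorphic (Weyl's lemma).
\end{itemize}

\section{Preliminary lemmas on flow lines and crossing counts}

The first lemma is used for Theorem~\ref{thm:top}, and the other two for Theorem~\ref{thm:rigid}.

\begin{lem}\label{lem:arcs}
Let $\beta,\beta'$ be flow lines started from fixed points. Suppose that they are independent, or that they are flow lines of the same field with angles satisfying $\alpha-\alpha'\notin\pi\Z$. Almost surely, no simple arc is a segment of both.
\end{lem}

\begin{proof}
In the independent case, condition on $\beta$. By (F1), a.s.\ $\beta'$ misses all the points visited by $\beta$ at rational times, except possibly its own starting point. Every segment of $\beta$ contains infinitely many such points.

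Now let the field be the same. We work on the a.s.\ event that (F2) and (F3) hold for the two curves in every disk $B_n(0)$, $n\in\mathbb N$, containing both starting points. Suppose that a simple arc $J$ is a segment of both. Stop the curves when they leave such a disk, chosen so large that both have already traced $J$.

By (F1), some point of $J$ other than an endpoint is visited only once by $\beta$. By compactness, it has a neighborhood which $\beta$ visits only while tracing $J$. Repeat this argument for $\beta'$ inside that neighborhood. We obtain a point $x$, visited once by each curve, near which both curves coincide with $J$. By (F3), $\mathfrak h_\beta-\mathfrak h_{\beta'}$ tends to $0$ at $x$.

Choose one pair $(V,\varphi)$ as in (F2) on each side of $J$ at $x$, and add the two limits \eqref{eq:bv}. Whichever way $\beta$ traverses $J$, the terms $\pm\lambda$ cancel and the sum is $-2\alpha\chi$ modulo $2\pi\chi$. Computed from $\beta'$, the same sum is $-2\alpha'\chi$. Hence $\alpha-\alpha'\in\pi\Z$, a contradiction.
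\end{proof}

\begin{lem}\label{lem:erg}
The law of whole-plane space-filling SLE is ergodic under the group of translations, and also under the single map $\eta\mapsto2\eta$.
\end{lem}

\begin{proof}
By (S1), it suffices to show that $\wh h$ is mixing, which is a standard Gaussian computation. The variables $e^{i(\wh h,\phi)}$, with $\phi\in C_c^\infty(\C)$ real and $\chi\int\phi\in\Z$, form a multiplicative group which generates $\sigma(\wh h)$. They therefore span a dense subspace of $L^2$. The mean $e(\phi)$ of such a variable is $0$ if $\int\phi\ne0$. Otherwise it is $\exp(-\mathcal E(\phi,\phi)/2)$, where
\[
\mathcal E(\phi,\xi):=-\iint\log|z-w|\,\phi(z)\xi(w)\,dz\,dw .
\]
Given two such test functions $\phi,\xi$, let $\xi_n$ be either $\xi(\cdot-z_n)$ with $z_n\to\infty$, or $4^n\xi(2^n\cdot)$. We must show that $e(\phi+\xi_n)\to e(\phi)e(\xi)$. If $\int\phi+\int\xi\neq0$, both sides vanish. If $\int\phi=\int\xi=0$, then $\mathcal E(\xi_n,\xi_n)=\mathcal E(\xi,\xi)$ and $\mathcal E(\phi,\xi_n)\to0$. If $\int\phi=-\int\xi\neq0$, then $\mathcal E(\phi+\xi_n,\phi+\xi_n)\to\infty$ and $e(\phi)=0$. The convergence follows in each case.
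\end{proof}

For compact $K\subset\C$ and $r>0$, the \textbf{crossing count} $N_r(\eta,K)$ is the largest number of compact time intervals $I$, with disjoint interiors, such that $\eta(I)\subset K$ and $\diam\eta(I)\ge r$. It does not depend on the parametrization.

\begin{lem}\label{lem:count}
Let $\eta,\wt\eta$ be as in Theorem~\ref{thm:rigid}. There are a constant $C$ and a deterministic sequence $r_k\to0$ such that, almost surely, for all compact $K\subset\C$, all rational $\rho>0$ and both $\zeta\in\{\eta,\wt\eta\}$,
\begin{equation}\label{eq:count}
\limsup_{k\to\infty}\,(\rho r_k)^2N_{\rho r_k}(\zeta,K)\le C|K| .
\end{equation}
\end{lem}

\begin{proof}
Put $Y_r^\zeta(z):=N_r(\zeta,\overline{B_{2r}(z)})$. Since $|M(\zeta)|=0$, segments traced during intervals with disjoint interiors overlap in a null set. So on the event in (S3), with $\ep<1$, comparing areas gives $Y_1^\zeta(0)\le9\ep^{-2}$. Hence $c_\zeta:=\E[Y_1^\zeta(0)]<\infty$.

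Let $\Lambda$ be a square with rational corners and sides parallel to the axes. By scale invariance, Lemma~\ref{lem:erg} and the mean ergodic theorem,
\[
\int_\Lambda Y_r^\zeta(z)\,dz\ \overset d=\ r^2\int_{r^{-1}\Lambda}Y_1^\zeta(z)\,dz\ \longrightarrow\ c_\zeta|\Lambda|\qquad\text{in $L^1$ as }r\to0 .
\]
The limit is a constant, so the left side converges to it in probability. By a diagonal extraction, we can choose $r_k\to0$ so that it converges a.s.\ along $r=\rho r_k$, for each of the countably many triples $(\zeta,\Lambda,\rho)$.

Shorten the intervals counted by $N_r(\zeta,K)$ until their images have diameter exactly $r$. Each image then lies in $\overline{B_{2r}(z)}$ for every $z$ within distance $r$ of its initial point. Therefore
\[
\pi r^2N_r(\zeta,K)\le\int_{\{z:\,\operatorname{dist}(z,K)\le r\}}Y_r^\zeta(z)\,dz .
\]
For any $\ep>0$, some neighborhood of $K$ is covered by finitely many squares $\Lambda$ of total area at most $|K|+\ep$. This gives \eqref{eq:count} with $C=\max(c_\eta,c_{\wt\eta})/\pi$.
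\end{proof}

\section{The support of the permuton determines the topology}\label{sec:top}

In this section we prove Theorem~\ref{thm:top}. Throughout, $(h,\eta_1,\eta_2)$ is as in Theorem~\ref{thm:main}.

\subsection{Properties of the support and of the common multiple points}

The first lemma is elementary; compare \cite[Section 2]{BGS}.

\begin{lem}\label{lem:supp}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] For $i=1,2$, we have $(\eta_i)_*\Leb=\mu_h$, and $\eta_i(t)\notin M(\eta_i)$ for a.e.\ $t$.
\item[(b)] Both coordinate projections map $\supp\perm$ onto $[0,1]$, and $\eta_1(t)=\eta_2(s)$ for all $(t,s)\in\supp\perm$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S2), independence and Fubini's theorem, a.s.\ $\mu_h(M(\eta_i))=0$. Fix such a realization, let $Z$ have law $\mu_h$, and let $T_i$ be the first time $\eta_i$ hits $Z$. Then $T_i\le t$ exactly when $Z\in\eta_i([0,t])$, so $T_i$ is uniform. Since $\eta_i(T_i)=Z$, this proves (a).

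The point $Z$ is a.s.\ hit only once by $\eta_2$, so $\psi(T_1)=T_2$. Thus $\perm$ is the law of $(T_1,T_2)$. The projections of its support are compact sets of full measure, hence equal to $[0,1]$. Finally, $\{(t,s):\eta_1(t)=\eta_2(s)\}$ is closed and has full $\perm$-mass.
\end{proof}

\begin{lem}\label{lem:conn}
Let $M:=M(\eta_1)\cap M(\eta_2)$. Almost surely, $D\setminus M$ is connected for every open disk $D\subset\C$.
\end{lem}

\begin{proof}
In case~\ref{case:ind}, realize the curves as counterflow lines of two independent fields. By (S2) and (F1), each $M(\eta_i)$ is covered by countably many simple arcs $J_i$, which are segments of flow lines from rational points. In case~\ref{case:ig} the angles are $\pm\pi/2$ for $i=1$, and $\theta$ or $\theta-\pi$ for $i=2$, so they differ modulo $\pi$. In both cases, Lemma~\ref{lem:arcs} shows that each $J_1\cap J_2$ is a compact subset of an arc which contains no subarc. It is therefore empty or of topological dimension zero.

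A countable union of compact zero-dimensional sets is zero-dimensional, and a set of dimension at most zero cannot disconnect the plane \cite[Theorems II.2 and IV.4]{HW}. Since $D$ is homeomorphic to the plane, the lemma follows.
\end{proof}

\subsection{Construction of the homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Assume that (S2) and the conclusions of Lemmas~\ref{lem:supp} and~\ref{lem:conn} hold for both samples, and let $S$ be the common support. For $z\in\wh\C$ we have
\begin{equation}\label{eq:Gamma}
\Gamma(z):=\wt\eta_1\bigl(\eta_1^{-1}(z)\bigr)=\wt\eta_2\bigl(\eta_2^{-1}(z)\bigr).
\end{equation}
Indeed, if $\eta_1(t)=z$, Lemma~\ref{lem:supp}(b) provides $s$ with $(t,s)\in S$, and then $\eta_2(s)=z$ and $\wt\eta_2(s)=\wt\eta_1(t)$. The other inclusion is symmetric. The set $\Gamma(z)$ is non-empty, and it is finite by (S2). Also $\Gamma(\infty)=\{\infty\}$. By \eqref{eq:Gamma}, $\Gamma(z)$ is a singleton whenever $z\notin M=M(\eta_1)\cap M(\eta_2)$.

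Suppose that $\Gamma(z)$ has at least two points for some $z\in\C$. Choose disjoint compact sets $K,K'\subset\C$ whose interiors both meet $\Gamma(z)$ and together cover it. The times at which $\wt\eta_1$ is in neither interior form a compact set, whose image under $\eta_1$ misses $z$. Hence some open disk $D$ around $z$ is covered by the two compact sets
\[
A:=\eta_1\bigl(\wt\eta_1^{-1}(K)\bigr),\qquad A':=\eta_1\bigl(\wt\eta_1^{-1}(K')\bigr).
\]
If $w\in A\cap A'$, then $\Gamma(w)$ meets both $K$ and $K'$, so $w\in M$. Next, the set of times $t$ with $\eta_1(t)\in D$ and $\wt\eta_1(t)\in\operatorname{int}K$ is open and non-empty. By Lemma~\ref{lem:supp}(a), it contains a time with $\eta_1(t)\notin M$. Thus $A$ meets $D\setminus M$, and so does $A'$ for the same reason. We have split $D\setminus M$ into two disjoint, non-empty, relatively closed sets, contradicting Lemma~\ref{lem:conn}.

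So $\Gamma(z)=\{f(z)\}$ for a map $f:\wh\C\to\wh\C$, and $f\circ\eta_i=\wt\eta_i$ by \eqref{eq:Gamma}. The graph of $f$ is the compact set $\{(\eta_1(t),\wt\eta_1(t)):t\in[0,1]\}$, so $f$ is continuous. Exchanging the two samples produces its inverse.
\end{proof}

\section{The topology determines the curves and the field}

We first deduce the main theorem from Theorems~\ref{thm:rigid} and~\ref{thm:top}. The last two subsections prove Theorem~\ref{thm:rigid}.

\subsection{Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The triple $X=(h,\eta_1,\eta_2)$ and the compact set $S=\supp\perm$ take values in standard Borel spaces. Let $V$ be uniform on $[0,1]$ and independent of $X$. By \cite[Lemma 3.22 and Theorem 6.3]{Kal}, there is a Borel map $\Phi$ such that
\[
\wt X=(\wt h,\wt\eta_1,\wt\eta_2):=\Phi(S,V)\quad\text{satisfies}\quad(S,\wt X)\overset d=(S,X).
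\]
In particular, $\wt X$ has the law of $X$, and its permuton a.s.\ has support $S$. By Theorems~\ref{thm:top} and~\ref{thm:rigid}, there is a.s.\ a similarity $f$ with $\wt\eta_i=f\circ\eta_i$ for $i=1,2$. Lemma~\ref{lem:supp}(a) then gives $\mu_{\wt h}=f_*\mu_h$.

We claim that $\wt h=f\cdot h$. Since $f$ is random, we normalize both embeddings before using (L2). Let $U_0,U_1$ be uniform times, independent of each other and of $(X,V)$. Let $g$ and $\wt g$ be the complex affine maps with
\[
g(\eta_1(U_j))=\wt g(\wt\eta_1(U_j))=j,\qquad j=0,1.
\]
The similarity $\sigma:=\wt g\circ f\circ g^{-1}$ fixes $0$ and $1$, so it is the identity or complex conjugation. By Lemma~\ref{lem:supp}(a) and (L1), each of the three fields $\wt g\cdot\wt h$, $g\cdot h$ and $(g\cdot h)(\bar{\,\cdot\,})$ has the law of $h_*$. So $\Psi$ a.s.\ recovers each of them from its measure. The fields $\wt g\cdot\wt h$ and $\sigma\cdot(g\cdot h)$ are among these three, and both have measure $(\wt g\circ f)_*\mu_h$. They are therefore equal, which proves the claim.

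Thus $\Phi(S,V)$ is a.s.\ the image of $X$ under a similarity. By Fubini's theorem, the same is true of $\Phi(S,v)$ for some deterministic $v$. Take $F=\Phi(\cdot,v)$.
\end{proof}

\subsection{The homeomorphism is quasiconformal}\label{sec:qc}

This step is deterministic.

\begin{prop}\label{prop:qc}
Let $\eta:[0,1]\to\wh\C$ be a continuous surjection with $\eta^{-1}(\infty)=\{0,1\}$. Let $f$ be a homeomorphism of $\C$, and put $\wt\eta=f\circ\eta$. Suppose that for some $C$ and $r_k\to0$, the bound \eqref{eq:count} holds for both curves, all compact $K$ and all rational $\rho>0$. Then $f$ is quasiconformal.
\end{prop}

\begin{proof}
\emph{Step 1: a length--area inequality.} Let $\Lambda$ be a closed square of side $\delta$ with sides parallel to the axes, and let $\ell_y$ be its horizontal cross-section at height $y$. We show that
\begin{equation}\label{eq:la}
\int\diam f(\ell_y)\,dy\le2C\delta\,|f(\Lambda)|^{1/2}.
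\end{equation}
Let $\Lambda'$ be a larger concentric closed square. Take $s>0$ and $0<r<\operatorname{dist}(\Lambda,\partial\Lambda')$. Choose $0<a<b<1$ such that $\eta^{-1}(\Lambda')\subset(a,b)$. Starting from $t_0=a$, let $t_{j+1}$ be the first $t>t_j$ at which
\[
\diam\eta([t_j,t])=r,\quad\text{or}\quad\diam\wt\eta([t_j,t])=s,\quad\text{or}\quad t=b .
\]
By uniform continuity we reach $b$ in finitely many steps. Let $\mathcal I$ be the family of intervals $I=[t_j,t_{j+1}]$ for which $\eta(I)$ meets $\Lambda$. Each $I\in\mathcal I$ has $\eta(I)\subset\Lambda'$ and $\wt\eta(I)\subset f(\Lambda')$. In particular $b\notin I$, so $I$ ended for one of the first two reasons. Hence
\[
\#\mathcal I\le N_r(\eta,\Lambda')+N_s(\wt\eta,f(\Lambda')).
\]

Let $n(y)$ be the number of $I\in\mathcal I$ for which $\eta(I)$ meets $\ell_y$. The connected set $f(\ell_y)$ is covered by $n(y)$ compact sets $\wt\eta(I)$, each of diameter at most $s$. So $\diam f(\ell_y)\le s\,n(y)$. Each $\eta(I)$ has diameter at most $r$, so $\int n(y)\,dy\le r\,\#\mathcal I$. Together these give
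\[
\int\diam f(\ell_y)\,dy\le\frac sr\cdot r^2N_r(\eta,\Lambda')+\frac rs\cdot s^2N_s(\wt\eta,f(\Lambda')).
\]
Put $r=r_k$ and $s=\rho r_k$, let $k\to\infty$, and then let $\Lambda'$ decrease to $\Lambda$. By \eqref{eq:count}, the left side is at most $C(\rho\delta^2+\rho^{-1}|f(\Lambda)|)$. Taking the infimum over rational $\rho>0$ proves \eqref{eq:la}. The same bound holds for vertical cross-sections.

\medskip\noindent
\emph{Step 2: the distortion bound.} Let $\Lambda_\delta(z)$ be the square of side $\delta$ centered at $z$, and let $f_\delta(z)$ be the average of $f$ over it. Then $f_\delta$ is $C^1$, and $f_\delta\to f$ locally uniformly as $\delta\to0$. Moreover,
\[
\partial_xf_\delta(z)=\delta^{-2}\int_{-\delta/2}^{\delta/2}\bigl(f(z+\delta/2+iy)-f(z-\delta/2+iy)\bigr)\,dy,
\]
and similarly for $\partial_yf_\delta$. By \eqref{eq:la},
\begin{equation}\label{eq:moll}
|Df_\delta(z)|^2\le8C^2\,\delta^{-2}|f(\Lambda_\delta(z))| .
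\end{equation}
Fubini's theorem for the locally finite measure $A\mapsto|f(A)|$ gives
\[
\int_{B_R(0)}\delta^{-2}|f(\Lambda_\delta(z))|\,dz\le|f(B_{R+1}(0))|\qquad\text{for }\delta\le1 .
\]
So $Df_\delta$ is bounded in $L^2_{\rm loc}$, and hence $f\in W^{1,2}_{\rm loc}$.

Now $Df_\delta(z)$ is the average of $Df$ over $\Lambda_\delta(z)$, so it tends to $Df(z)$ for a.e.\ $z$. At every point of differentiability, hence a.e.\ by (Q1), we have $\limsup_{\delta\to0}\delta^{-2}|f(\Lambda_\delta(z))|\le|\det Df(z)|$. Letting $\delta\to0$ in \eqref{eq:moll} yields $|Df|^2\le8C^2|\det Df|$ a.e.
\end{proof}

\subsection{The homeomorphism is a similarity}\label{sec:sim}

Let $\eta$ be a whole-plane space-filling SLE. For $z\in\C$, let $\tau_z$ be the first time it hits $z$, and let $P_z:=\eta([0,\tau_z])$ be its \textbf{past} at $z$. We view $P_z$ as an element of the compact space $\mathcal K$ of non-empty closed subsets of $\wh\C$, with the spherical Hausdorff metric. Let $m$ be the law of $P_0$. By (S1), $m$ is invariant under multiplication by non-zero complex numbers. No other orientation-preserving linear map has this property.

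\begin{lem}\label{lem:stab}
Let $L:\C\to\C$ be real linear, with $\det L>0$ and $L_*m=m$. Then $L$ is multiplication by a complex number.
\end{lem}

\begin{proof}
Suppose not. By the singular value decomposition, after composing on both sides with complex multiplications we may assume that $L(x+iy)=x+iqy$ with $0<q<1$.

The closed sets $P_0$ and $\eta([\tau_0,1])$ cover the sphere, and a point other than $0$ which is hit once lies in exactly one of them. So the indicator $\mathbf 1_{P_0}$ is constant near every such point. This has two consequences. First, $\mathbf 1_{P_0}$ is a.s.\ constant near $1$. Second, $P_0$ and its complement both have non-empty interior, because every segment has positive area while $|M(\eta)|=0$.

Let $a,b$ have real part $1$. Then $L^na\to1$ and $L^nb\to1$, so
\[
\P\bigl[\mathbf 1_{P_0}(a)\neq\mathbf 1_{P_0}(b)\bigr]=\P\bigl[\mathbf 1_{P_0}(L^na)\neq\mathbf 1_{P_0}(L^nb)\bigr]\longrightarrow0 .
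\]
Thus $\mathbf 1_{P_0}(a)=\mathbf 1_{P_0}(b)$ a.s. Any two points which are linearly independent over $\R$ can be moved onto the line $\{\operatorname{Re}z=1\}$ by one complex multiplication. So a.s.\ the equality holds for all linearly independent rational points $a,b$. But we can find such a pair with $a$ in the interior of $P_0$ and $b$ outside $P_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Call $z\in\C$ \emph{typical} for $\eta$ if, for every continuous $G:\mathcal K\to\R$,
\begin{equation}\label{eq:typ}
\frac1n\sum_{k=1}^nG\bigl(2^k(P_z-z)\bigr)\longrightarrow\int G\,dm .
\end{equation}
By Lemma~\ref{lem:erg}, Birkhoff's theorem and the separability of $C(\mathcal K)$, the origin is a.s.\ typical. By translation invariance and Fubini's theorem, a.s.\ Lebesgue-a.e.\ point is typical. Define $\wt P_z$, $\wt m$ and typical points for $\wt\eta$ in the same way. We work on the a.s.\ event that \eqref{eq:count} holds and that a.e.\ point is typical for each curve. The rest of the argument is deterministic.

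Let $f$ be a homeomorphism as in the theorem. It is quasiconformal by Proposition~\ref{prop:qc}. By (Q1) and (Q2), a.e.\ $z$ has the following three properties: $z$ is typical for $\eta$, the point $f(z)$ is typical for $\wt\eta$, and $f$ is differentiable at $z$ with invertible derivative $A$. Fix such a $z$, and put
\[
f_k(w):=2^k\bigl(f(z+2^{-k}w)-f(z)\bigr).
\]
Then $f_k\to A$ locally uniformly in $\C$. The convergence is in fact uniform on $\wh\C$. Indeed, for fixed $R$ and large $k$, the curve $f_k(\partial B_R(0))$ winds around $A(B_{R/2}(0))$, so the homeomorphism $f_k$ maps the exterior of $B_R(0)$ outside $A(B_{R/2}(0))$.

Since $f(P_z)=\wt P_{f(z)}$, we have
\[
2^k\bigl(\wt P_{f(z)}-f(z)\bigr)=f_k\bigl(2^k(P_z-z)\bigr).
\]
The distance in $\mathcal K$ from this set to $A(2^k(P_z-z))$ therefore tends to $0$. Apply \eqref{eq:typ} to $G$ for $\wt\eta$ at $f(z)$, and to $G\circ A$ for $\eta$ at $z$. As $G$ is uniformly continuous, the two limits agree. Hence $A_*m=\wt m$.

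The law $\wt m$ is invariant under multiplication by $i$, so the map $L(w):=A^{-1}(iAw)$ preserves $m$. It has determinant $1$ and satisfies $L^2=-\mathrm{id}$. By Lemma~\ref{lem:stab}, it is multiplication by $i$ or by $-i$. In other words, $A$ is complex linear or conjugate linear.

This holds for a.e.\ $z$, and by (Q2) the same alternative holds at a.e.\ $z$. By (Q3), either $f$ or $\bar f$ is holomorphic. A holomorphic homeomorphism of $\C$ is affine, so $f$ is a similarity.
\end{proof}

\end{document}
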